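\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\wk}{w_{\mathrm{kk}}}
\newcommand{\wm}{w_{\mathrm{Man}}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\Rr}{{\mathbb R}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\M}{{\mathcal M}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Channel Width for Multiterminal Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{channel routing problem} asks for disjoint wires that connect
prescribed sets of terminals, called nets, on the two sides of a
horizontal strip of the square grid. The number of tracks needed is at
least the \emph{density} $d$, the largest number of nets that must
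cross a vertical line. For two-terminal nets, upper bounds with
leading term $d$ date from the early 1980s, but for general nets the
best leading term has been $3d/2$. We close this gap in both standard
wiring models. In the Manhattan model, $d+O(f+1)$ tracks always
suffice, where the \emph{flux} $f$ is itself a lower bound. In the
knock-knee model, the number of tracks needed in the worst case is
$d+\Theta(\sqrt d)$. The upper bounds rest on discrepancy theory, and
the lower bound on a random construction.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{channel} is a horizontal strip of the square grid with
terminals along its top and bottom sides. The terminals are grouped
into \emph{nets}, and each net is to be connected by a wire, using as
few horizontal grid lines (\emph{tracks}) as possible. This is one of
the basic problems of VLSI layout. In the \emph{knock-knee model} the
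wires need only be edge-disjoint. In the more restrictive
\emph{Manhattan model}, horizontal and vertical segments lie on two
separate layers, so two wires can meet only by crossing. Minimizing
the number of tracks is NP-hard in both models \cite{Sa87,Sz85}.

In either model the number of tracks is at least the density $d$. When
every net has two terminals, $d$ tracks suffice in the knock-knee
model, by work of Rivest, Baratz and Miller \cite{RBM81} and of
Preparata and Lipski \cite{PL84}; see also \cite{Fr82,MPS86}. For the
Manhattan model, Baker, Bhatt and Leighton \cite{BBL84} found a second
lower bound, the flux $f$, and routed two-terminal nets in $d+O(f+1)$
tracks.

Nets with more terminals have proved harder. The first general bounds
were $2d+O(f+1)$ in the Manhattan model \cite{BBL84} and $2d-1$ in the
knock-knee model \cite{SP85}. Gao and Kaufmann \cite{GK94} lowered
these to
$$\tfrac32 d+O(\sqrt{d\log d})+O(f)
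  \qquad\text{and}\qquad \tfrac32 d+O(\sqrt{d\log d}),$$
respectively. A gap between two-terminal and multiterminal nets
also appears in the multilayer bounds of \cite{BBBL95}. To our
knowledge the coefficient $3/2$ has not been improved, and it has
remained open whether multiterminal nets force a coefficient greater
than $1$.

They do not. We prove

\begin{itemize}
\item that some problems of density $d$ need $d+\Omega(\sqrt d)$
  tracks, even in the knock-knee model
  (Theorem~\ref{thm:lower} of \S\ref{sec:lower});
\item that every problem has a knock-knee routing in $d+O(\sqrt d)$
  tracks (Theorem~\ref{thm:upper} of \S\ref{sec:upper}); and
\item that every problem has a Manhattan routing in $d+O(f+1)$ tracks
  (also Theorem~\ref{thm:upper}), which is the bound previously known
  for two-terminal nets.
\end{itemize}

The constants do not depend on the sizes of the nets or on the length
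of the channel. For the upper bounds we divide the channel into many
horizontal \emph{lanes}, and share the nets among them so evenly that
each lane wastes only $O(1)$ tracks. A net may occasionally change
lanes through an empty column. The known factor-two bounds are used
only in thin bands along the two sides, where they create the empty
columns and correct small errors in the positions of terminals. The
lanes are constructed in \S\ref{sec:lanes}, using the recent solution
of the Koml\'os conjecture by Guo, Fang and Lu \cite{GFL26}.

\section{Definitions and notation}

The channel of \emph{width} $w$ is the graph on
$\Zz\times\{0,\dots,w+1\}$ with all vertical unit edges, and with the
horizontal unit edges at heights $1,\dots,w$. Thus, as usual, wires
may use columns beyond the outermost terminals. The vertices at
heights $w+1$ and $0$ are the \emph{top} and \emph{bottom positions}.
A \emph{problem} $P$ is a finite collection of disjoint finite sets of
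positions, each of size at least two. These sets are the nets, their
elements are the terminals, and all other positions are \emph{vacant}.
A column is \emph{empty} if both of its positions are vacant, and
\emph{trivial} if they form a net.

A \emph{knock-knee routing} consists of edge-disjoint trees, one for
each net, whose leaves are the terminals of that net. It is a
\emph{Manhattan routing} if no vertex meets horizontal edges of two
different trees or vertical edges of two different trees. The least
widths of such routings are written $\wk(P)\leq\wm(P)$. In both
models, a trivial column can be inserted into a routing at no cost.
Also, two routings can be \emph{stacked} when the bottom terminals of
one occupy the same columns as the top terminals of the other, and the
widths then add.

A \emph{cut} is a vertical line between two adjacent columns. The
density of $P$ is the largest number of nets with terminals on both
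sides of a cut. Given an interval $I$ of columns and a side of the
channel, a net is \emph{split} if some but not all of its terminals lie
in $I$ on that side. The \emph{deficiency} of $I$ is the minimum, over
the two sides, of $|I|$ minus the number of split nets. It is
nonnegative, and superadditive over adjacent intervals. The flux of
$P$ \cite{BBL84} is the largest integer $f\geq0$ such that some
interval with exactly $2f^2$ nontrivial columns has deficiency at most
$f$.

A \emph{dyadic} interval has the form $\{k2^j+1,\dots,(k+1)2^j\}$. All
constants implied by $O(\cdot)$ are absolute. Four auxiliary facts
about rounding and balancing are proved in the Appendix.

\section{Coarse bounds and moving terminals}\label{sec:coarse}

We use two known theorems, in the following forms. A unified proof of
the first is given in \cite{MPS86}, and the second is the main result
of \cite{BBL84}.

\begin{theorem}[Rivest--Baratz--Miller, Preparata--Lipski,
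Sarrafzadeh--Preparata]\label{thm:kk}
If $P$ has density $d$, then $\wk(P)\leq2d+O(1)$. If every net has two
terminals, then $\wk(P)\leq d+O(1)$.
\end{theorem}

\begin{theorem}[Baker, Bhatt, Leighton]\label{thm:bbl}
If $P$ has density $d$ and flux $f$, then $\wm(P)\leq2d+O(f+1)$.
\end{theorem}

These bounds let us move terminals cheaply, provided that few of them
cross any one cut.

\begin{definition}[Modifications]
Let $\kappa\geq1$. Map each terminal of $P$ to a position on the same
side, so that each cut separates at most $\kappa$ terminals from their
images. Discard every net whose image is a single position. If the
images of the other nets are disjoint, they form a problem $P'$,
called a \emph{$\kappa$-modification} of $P$.

A problem is \emph{$\kappa$-sparse} if every interval $I$ has at least
$|I|/\kappa-\kappa$ vacant positions on each side.
\end{definition}

A $\kappa$-modification raises the density by at most $\kappa$, and
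turns a $\kappa$-sparse problem into a $3\kappa$-sparse one.

\begin{lemma}\label{lem:band}
If $P'$ is a $\kappa$-modification of $P$, then
$\wk(P)\leq\wk(P')+O(\kappa)$. If $P'$ is also $\kappa$-sparse, then
$\wm(P)\leq\wm(P')+O(\kappa)$.
\end{lemma}

\begin{proof}
We stack a routing of $P'$ between two bands. The upper band has the
top terminals of $P$ on its outer side and those of $P'$ on its inner
side. Each of its nets consists of the top terminals of one net of $P$
that have a common image, together with that image unless it was
discarded. The lower band is defined likewise. Both have density at
most $\kappa$, so Theorem~\ref{thm:kk} gives the first claim.

A net of a band that is split by an interval $I$, on either side,
crosses an end of $I$ or has an inner terminal in $I$. So if $P'$ is
$\kappa$-sparse, then $I$ has deficiency at least
$|I|/\kappa-3\kappa$ in the band. This exceeds $F$ whenever
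$|I|\geq2F^2$ and $F\geq2\kappa$. Hence each band has flux less than
$2\kappa$, and Theorem~\ref{thm:bbl} gives the second claim.
\end{proof}

\section{A lower bound for width}\label{sec:lower}

Where a wire branches three ways, the fourth edge is wasted. In a
nearly full channel this forces the branch points to occur in close
pairs, which a random problem does not allow.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that, for every sufficiently large $d$,
some problem $P$ with $d$ nets and density $d$ has
$\wk(P)\geq d+c\sqrt d$.
\end{theorem}

\begin{proof}
We may assume $d=4m$, since up to three long two-terminal nets can be
added afterwards. Divide the nets into groups $A_0,\dots,A_3$ of size
$m$, indexed modulo $4$. Put $N=d^3$, and divide the columns
$1,\dots,N$ into \emph{phases} of $m$ columns. In phase $j$, give the
top positions to the nets of $A_j$ and the bottom positions to those
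of $A_{j+2}$, using independent uniformly random bijections. Each net
then has a terminal in every second phase, alternately on the top and
on the bottom. We identify each of the $2N$ terminals by its net and
its phase, so that only its column is random.

Suppose that the problem has a routing of width $w=d+s$, where
$1\leq s\leq\sqrt d$. Call the part of the channel in columns
$1,\dots,N$ the \emph{box}.

\textbf{Step 1.} We show that few edges are wasted. Each net must
cross at least $N-d$ cuts of the box. If it uses $k\geq1$ edges of a
cut that it must cross, count $k-1$ of them as \emph{extra}. The
horizontal edges of the box that are extra or unused number at most
\begin{equation}\label{eqn:horizontal}
wN-d(N-d)\leq2sN.
\end{equation}

Between consecutive terminals of a net lies a whole phase. If the net
uses exactly one edge of some cut that bounds or divides this phase,
choose one such edge and call it a \emph{bridge}. Otherwise the net
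has more than $m$ extra edges there. Call a terminal \emph{good} if
bridges were chosen in both adjacent phases. By
\eqref{eqn:horizontal}, the number $\nu$ of other terminals is at most
$4sN/m+2d=O(sN/d)$.

For a good terminal $z$, let $T_z$ be the part of its tree between the
two bridges, together with the bridges. This is a tree with three
leaves, so it has a unique vertex $J_z$ of degree three. Let $a_z$ and
$b_z$ be the heights of the left and right bridges. Let $u_z$ be the
number of vertical edges on the path between the bridges, and let
$h_z$ be the horizontal distance from $z$ to $J_z$. Every cut between
$z$ and $J_z$ contains two edges of $T_z$, so $\sum h_z\leq2sN$.

Let $\ell_z$ be the distance from the height $(a_z+b_z)/2$ to the side
containing $z$. The height of $J_z$ is within $u_z/2$ of
$(a_z+b_z)/2$, so $T_z$ has at least $\ell_z+u_z/2$ vertical edges.
Writing $\omega=(w+1)/2$, we have
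$$\ell_z-\omega=\pm\tfrac12\big((\omega-a_z)+(\omega-b_z)\big),$$
where the sign is determined by the side of $z$. Along a maximal run
of consecutive good terminals of a net, these terms telescope to a sum
of at least $-\omega$. There are at most $\nu$ runs, so
$\sum\ell_z\geq(w+1)(N-\nu)$. The box has only $(w+1)N$ vertical
edges, and $(w+1)\nu=O(sN)$. Therefore, if $U$ is the set of unused
edges of the box,
\begin{equation}\label{eqn:waste}
|U|+\sum_{z\text{ good}}(u_z+h_z)=O(sN).
\end{equation}

\textbf{Step 2.} Next we pair the terminals. Apart from at most $2w$
vertices in columns $1$ and $N$, a vertex of the box has odd degree in
$U$ exactly when it has degree three in some tree. The trees have at
most $2N$ vertices of degree three in all. Hence the odd vertices of
$U$ are the $2N-\nu$ distinct points $J_z$ and at most $\nu+2w$
others. The odd vertices of a finite graph can be joined in pairs by
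edge-disjoint paths. In $U$, at least $N-\nu-w$ of these paths join
two points $J_z$.

By \eqref{eqn:waste} there is an absolute constant $B\geq1$ such that,
for large $d$, at least $N/2$ of these pairs $\{z,z'\}$ have a path of
length at most $Bs$ and satisfy $u_z,u_{z'},h_z,h_{z'}\leq Bs$. For
each such pair, $|a_z-a_{z'}|\leq3Bs$, and the columns of $z$ and $z'$
differ by at most $3Bs$. In particular their phases are equal or
adjacent.

\textbf{Step 3.} Finally we count. Call a good terminal \emph{tame} if
$u_z\leq Bs$. The \emph{record} of the routing consists of the set of
good terminals, the set of tame terminals, and the integers
$\lfloor a_z/s\rfloor$ for good $z$. The first integers of the runs
can be chosen in at most $(w+1)^\nu=e^{O(N)}$ ways. Within the runs,
the absolute differences of consecutive integers sum to at most
$\sum(u_z/s+1)=O(N)$. So only $e^{O(N)}$ records arise, over all
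outcomes and all routings of width $w$.

The wire of a tame terminal $z$ crosses the cut at the left end of its
phase at a height within $Bs$ of $a_z$. The terminals of a phase
belong to different nets. So in any record, only $O(s)$ tame terminals
of one phase share a value of $\lfloor a_z/s\rfloor$. Given the
record, each terminal therefore has $O(s)$ possible partners in
Step~2, and there are at most $2^{2N}(O(s))^{N/2}$ possible sets of
$N/2$ disjoint pairs.

Fix such a set. If the terminals chose their columns independently and
uniformly within their phases, then all pairs would be within $3Bs$
columns with probability at most $(7Bs/m)^{N/2}$. Our distribution is
obtained by conditioning on an event of probability
$(m!/m^m)^{2N/m}\geq e^{-2N}$. Altogether, a routing of width $d+s$
exists with probability at most $(Cs^2/d)^{N/2}$, for an absolute
constant $C$. This is less than $1$ when $s<\sqrt{d/C}$.
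\end{proof}

\section{The division into lanes}\label{sec:lanes}

In this section we set the geometry aside and prove a balancing
theorem for marked intervals. In \S\ref{sec:upper}, a slot will be a
block of columns, a strand will be a net, and its marks will be its
terminals.

\begin{definition}[Strands]
Call the positive integers \emph{slots}. A \emph{strand} is a finite
interval of slots, in each of which it carries at most one \emph{top
mark} and at most one \emph{bottom mark}. Top marks have \emph{charge}
$+1$ and bottom marks have charge $-1$. To \emph{break} a strand after
a slot is to divide it there into two strands.

The \emph{load} of a finite family of strands in a slot is the number
of strands containing that slot. The family is \emph{$b$-bounded} if
every slot has at most $b$ top marks, at most $b$ bottom marks, at
most $b$ beginnings of strands, and at most $b$ ends of strands.
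\end{definition}

\begin{theorem}\label{thm:lanes}
There is a power of two $R$ with the following property. Let $H\geq2$
be a power of two and put $K=RH$. Let $\F$ be a $2K$-bounded family in
the slots $1,\dots,L$, where $K$ divides $L$, with at least $K$ marks
in each of these slots. Then we can break the strands, distribute the
pieces among \emph{lanes} $1,\dots,H$, and give each mark a
\emph{label} in $\{1,\dots,H\}$, so that the following hold.
\begin{enumerate}
\item Each lane is $3R$-bounded. Its load in each slot is at most
  $1/H$ times that of $\F$, plus $O(1)$.
\item The two pieces at a break lie in different lanes. The breaks
  after slot $i$ fall into $c_i$ classes, such that the breaks in one
  class span disjoint intervals of lanes. The sum of the $c_i$ over a
  dyadic interval of $K$ slots is at most $K$.
\item Modulo $H$, a top mark in lane $y$ has label $y$ or $y+1$, and
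  a bottom mark in lane $y$ has label $y$ or $y-1$.
\item For every $i$, the charge that carries any one label in the
  slots $1,\dots,i$ is within $O(1)$ of $1/H$ times the total charge
  in those slots.
\end{enumerate}
\end{theorem}

We obtain the lanes by repeated halving. Put $\delta=0.03$. For a
power of two $n$, let $\tau_n$ be the largest power of two not
exceeding $\sqrt n$.

\begin{proposition}\label{prop:halving}
Let $n$ be a sufficiently large power of two. The strands of any
$3n$-bounded family can be broken, and the pieces divided into two
families, so that the following hold.
\begin{enumerate}
\item Breaks occur only after slots divisible by $\tau_n$, with at
  most $\tau_nn^{-\delta}$ after each. The two pieces at a break go to
  different families.
\item In every slot, the two families differ by at most
  $n^{1-\delta}$ in load, and likewise in their numbers of top marks,
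  bottom marks, beginnings and ends.
\item On every interval of at most $n$ slots, their charges differ by
  at most $n^{1-\delta}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\tau=\tau_n$, and call the dyadic intervals of length $\tau$
\emph{periods}. We shall give each strand a sign in each period that
it meets, and break it where the sign changes. Let $\lambda_p$ be the
number of strands meeting period $p$.

\textbf{Step 1.} We set aside some unmarked pieces, to be used later
for balancing the load. A strand is \emph{idle} in a period if it
meets that period but has no mark, beginning or end there. All but
$O(n\tau)$ of the strands meeting a period are idle in it. An
\emph{idle run} of a strand is a maximal sequence of consecutive
periods in which it is idle. Only $O(n\tau)$ idle runs begin or end at
any boundary between periods.

Color the idle runs with $\lceil n^{1.05}\rceil$ colors by
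Lemma~\ref{lem:konig}. Remove the runs of the first color from their
strands, and call them \emph{ballast}. Then $O(n^{0.45})$ ballast runs
begin or end at each boundary, and the number $\beta_p$ of ballast
runs in period $p$ satisfies
\begin{equation}\label{eqn:ballast}
\beta_p\geq\tfrac12\lambda_pn^{-1.05}-O(n^{0.45}).
\end{equation}

\textbf{Step 2.} We divide the remaining pieces into short
\emph{segments}. Put
$$\theta_p=n^{0.8}+\lambda_pn^{-1.1}.$$
If a piece meets period $p$ and has $k$ marks there, give it the
weight $kn^{-1.05}+\theta_p^{-2}$ in that period. This is at most $1$,
because $k\leq2\tau$. Since $\theta_p^2\geq4\lambda_pn^{-0.3}$, the
total weight in a period is $O(n^{0.45})$. By Lemma~\ref{lem:break},
we can make $O(n^{0.45})$ divisions at each boundary so that every
resulting segment has total weight less than $4$. Thus a segment has
at most $4n^{1.05}$ marks, and the sum of $\theta_p^{-2}$ over the
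periods that it meets is at most $4$.

\textbf{Step 3.} We choose a sign for each segment $S$. Call $S$
\emph{heavy} in a period if its charge there exceeds $n^{0.35}$ in
absolute value, and \emph{light} otherwise. Its charge on a union of
periods is then the sum of a heavy part and a light part. Let
$x_S(p)=1$ if $S$ contains the first slot of period $p$, and let
$x_S(p)=0$ otherwise. Associate with $S$ a vector with the following
coordinates:
\begin{itemize}
\item for each slot, the indicators that $S$ begins there and that $S$
  ends there;
\item for each period $p$, the numbers $x_S(p+1)-x_S(p)$ and
  $x_S(p)/\theta_p$;
\item multiplied by $n^{-0.78}$: its numbers of top and of bottom
  marks in each slot, its charge on each dyadic interval of length at
  most $\tau$, and its heavy charge in each period;
\item multiplied by $n^{-0.96}$: its light charge on each dyadic
  interval of length between $\tau$ and $n$.
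\end{itemize}
The first two items contribute at most $8$ to the squared Euclidean
norm. Before scaling, the entries in each of the last two items have
absolute sum $O(n^{1.05}\log n)$. They are bounded by $n^{0.5}$ in the
third item and by $(n/\tau)n^{0.35}\leq2n^{0.85}$ in the fourth. So
these items contribute
$$O(n^{1.55-1.56}\log n)+O(n^{1.90-1.92}\log n)=O(1).$$
By Theorem~\ref{thm:komlos}, there are signs $\varepsilon_S$ for which
every coordinate of the signed sum of these vectors is $O(1)$. In
particular, $Y_p=\sum_S\varepsilon_Sx_S(p)$ satisfies
\begin{equation}\label{eqn:drift}
Y_p=O(\theta_p),\qquad Y_{p+1}-Y_p=O(1).
\end{equation}

\textbf{Step 4.} We prevent the heavy charge from accumulating.
Process the periods from left to right, keeping the running total of
the signed heavy charge in $[-\tau,\tau]$. A new period adds
$O(n^{0.78})$ to this total. If the total now exceeds $\tau$, then
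some segment that is heavy in this period contributes positively to
it. Reverse the sign of that segment in this period only. The total
falls by more than $2n^{0.35}$ and by at most $2\tau$, so it stays
above $-\tau$. Repeat until the total is at most $\tau$, and treat
totals below $-\tau$ symmetrically. This takes $O(n^{0.43})$ reversals
in each period.

\textbf{Step 5.} We sign the ballast. Let $z_p$ be an integer in
$[0,\beta_p]$ nearest to $(\beta_p-Y_p)/2$. For large $n$,
\eqref{eqn:ballast} and \eqref{eqn:drift} give
$|Y_p|\leq\beta_p+O(n^{0.8})$, and hence
\begin{equation}\label{eqn:load}
Y_p+z_p-(\beta_p-z_p)=O(n^{0.8}).
\end{equation}
Also $z_{p+1}-z_p=O(n^{0.45})$. So we can make exactly $z_p$ ballast
runs positive in each period $p$, with $O(n^{0.45})$ sign changes at
each boundary.

It remains to check the three conclusions. Each boundary has
$O(n^{0.45})$ sign changes in all, while
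$\tau n^{-\delta}\geq n^{0.47}/2$. This proves (i).

Before the reversals, the signed numbers of beginnings and of ends of
segments are $O(1)$ in each slot. So the signed load of the segments
is $Y_p+O(\tau)$ throughout period $p$. By \eqref{eqn:load} and
Step~4, the final signed load is $O(n^{0.8})$. In each slot the final
signed numbers of top and of bottom marks are $O(n^{0.78})$, and those
of beginnings and of ends are $O(n^{0.45})$. This proves (ii).

An interval of at most $n$ slots consists of whole periods and at most
two partial periods, and each of these three parts is a union of
$O(\log n)$ dyadic intervals of the lengths used in Step~3. The
partial periods have signed charge
$O(n^{0.78}\log n+n^{0.43}\tau)$, where the second term accounts for
the reversals. The whole periods have signed light charge
$O(n^{0.96}\log n)$ and signed heavy charge $O(\tau)$. For large $n$
the sum is at most $n^{0.97}$ in absolute value, which proves (iii).
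\end{proof}

Halving alone does not give part (iv) of Theorem~\ref{thm:lanes},
because errors in the charge can build up over long intervals. We
remove them by passing charge between neighboring lanes. The principle
that a power saving on squares permits a correction of bounded range
is due to Laczkovich \cite{La92}. We use it in the form of a flow, as
do Marks and Unger \cite{MU17}.

\begin{proof}[Proof of Theorem~\ref{thm:lanes}]
Say that $\F$ has \emph{size} $K$. Divide each family of size $n>R$
into two families of size $n/2$ by Proposition~\ref{prop:halving}. The
$H$ families of size $R$ are the lanes, numbered so that each family
corresponds to a dyadic interval of lanes.

Consider the number of top marks, bottom marks, beginnings or ends in
a slot, divided by the size of the family. Halving at size $n$ raises
this ratio by at most $2n^{-\delta}$, allowing for the new breaks.
Take $R$ so large that the proposition applies for $n>R$, and that the
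sum of $n^{-\delta}$ over the powers of two $n>R$ is at most $1/2$.
Then each family of size $n$ is $3n$-bounded, so the recursion is
valid.

Let $\F'$ be a family of size $n$. Let $X$ denote the load in a slot,
the number of top or of bottom marks in a slot, or the charge on an
interval of at most $n$ slots. Summing the errors of the halvings
gives
\begin{equation}\label{eqn:share}
\Big|X(\F')-\frac nK\,X(\F)\Big|\leq C_1n^{1-\delta},
\end{equation}
where $C_1$ does not depend on $R$. Taking $n=R$ completes (i).

Breaks made in different families of the same size span disjoint
intervals of lanes. So we may take $c_i$ to be the sum of
$\lfloor\tau_nn^{-\delta}\rfloor$ over the sizes $n>R$ for which
$\tau_n$ divides $i$. Over a dyadic interval of $K$ slots these
numbers sum to at most $K\sum n^{-\delta}\leq K$, which proves (ii).

Call the dyadic intervals of $R$ slots \emph{stages}. Let $g(j,y)$ be
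the charge of lane $y$ in stage $j$, minus $1/H$ times the total
charge in that stage. The pairs $(j,y)$ form a row of $H\times H$
squares, on each of which $g$ sums to zero. By \eqref{eqn:share}, the
sum of $g$ over a dyadic square of side $h$ is at most
$C_1(Rh)^{1-\delta}$ in absolute value. By Lemma~\ref{lem:flow}, $g$
is the net outflow of a flow bounded by $\Phi=C_2R^{1-\delta}$, where
$C_2$ does not depend on $R$.

Read $y$ modulo $H$. Let $\varphi(j,y)$ be $\Phi$ plus the flow from
$(j,y)$ to $(j,y+1)$, this flow being zero when $y=H$. Then
$0\leq\varphi\leq2\Phi$, and for all $J$ and $y$,
\begin{equation}\label{eqn:flow}
\Big|\sum_{j\leq J}\big(g(j,y)-\varphi(j,y)+\varphi(j,y-1)\big)\Big|
  \leq\Phi.
\end{equation}
Round the partial sums $\sum_{j\leq J}\varphi(j,y)$ down. This
replaces $\varphi$ by integers $\psi(j,y)\in[0,2\Phi+1]$ that satisfy
\eqref{eqn:flow} with $\Phi+2$ on the right.

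Each stage has at least $RK/2$ top marks or at least $RK/2$ bottom
marks. By \eqref{eqn:share}, each lane then has at least
$R^2/2-C_1R^{2-\delta}$ marks of that kind in the stage. Fix $R$ so
large that this exceeds $2\Phi+1$. In the first case, for each $y$,
give the label $y+1$ to $\psi(j,y)$ top marks of lane $y$ in stage
$j$. In the second case, give the label $y$ to $\psi(j,y)$ bottom
marks of lane $y+1$. Label every other mark by its lane. Then (iii)
holds. In both cases a charge of $\psi(j,y)$ has passed from $y$ to
$y+1$, so (iv) holds at the ends of stages. It follows for all slots,
since a stage has $O(1)$ marks of each label and $O(H)$ marks in all.
\end{proof}

\section{The tight upper bounds}\label{sec:upper}

We now return to channels and prove our main theorem.

\begin{theorem}\label{thm:upper}
Every problem $P$ with density $d\geq1$ and flux $f$ satisfies
$$\wk(P)\leq d+O(\sqrt d)\qquad\text{and}\qquad
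  \wm(P)\leq d+O(f+1).$$
\end{theorem}

Both bounds come from one construction. We begin with the routing of a
single lane, which combines the left-edge method of Hashimoto and
Stevens \cite{HS71} with the familiar use of extra columns to reduce
to two-terminal nets (see, e.g., \cite{GZ92}).

\begin{lemma}\label{lem:lane}
Let $Q$ have density $D$, and let $\M$ be a set of its nets that
includes all those with more than two terminals. Suppose that the
terminals of $\M$ lie in disjoint intervals, each of which contains at
most $a$ of them and ends with $2a$ empty columns, where $a\geq1$.
Then $\wk(Q)\leq D+O(a)$. If $\M$ contains all the nets, then
$\wm(Q)\leq D+O(a)$.
\end{lemma}

\begin{proof}
Reserve $a$ tracks along each side. In each interval, lead the $r$th
terminal of $\M$ from the left to the $r$th reserved track on its
side. Continue along that track to the $r$th pair of the final empty
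columns, and turn inward in both columns of the pair. All other
terminals go straight inward. These wires obey the Manhattan rules,
and leave an inner problem of density at most $D+a$ with two copies of
each terminal of $\M$.

If a net of $\M$ has terminals $z_1,\dots,z_t$ in order, it suffices
to join the second copy of $z_j$ to the first copy of $z_{j+1}$ for
each $j<t$. These two-terminal nets span disjoint intervals, so
Theorem~\ref{thm:kk} gives the first claim.

For the second claim, keep only the first copies. The inner problem
then has at most one terminal in each column. Its nets span intervals
that can be colored with $D+a$ colors, so that intervals of one color
are disjoint. Use one track for each color, and join each terminal
vertically to its track.
\end{proof}

\begin{proposition}\label{prop:general}
There is a positive integer $A$ with the following property. Let $P$
have density $d$, let $\M$ be a set of its nets that includes all
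those with more than two terminals, and let $K\geq A$ be a power of
two. Suppose that $\Zz$ is partitioned into finite intervals, each
with at most $K^2/2$ terminals of $\M$ and with deficiency at least
$AK$. Then $\wk(P)\leq d+O(K)$. If $\M$ contains all the nets and the
intervals have length at most $K^2$, then $\wm(P)\leq d+O(K)$.
\end{proposition}

\begin{proof}
Put $H=K/R$, with $R$ as in Theorem~\ref{thm:lanes}. The constant
$A\geq2R$ is fixed in Step~4. We make a bounded number of
$O(K)$-modifications, writing $\M$ throughout for the surviving images
of the nets of $\M$, and then route the resulting problem.

\textbf{Step 1.} We create empty columns. Consider one side of an
interval $I$ of the partition. As long as it has fewer than $AK$
vacant positions, it has more terminals than split nets, so some net
has two terminals there. Merge a terminal of that net into its
leftmost one on this side of $I$, and discard the net if only one
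terminal remains. At most $AK$ mergers are needed on each side of each
interval, so together they form a $2AK$-modification.

Under the hypotheses of the Manhattan claim the result is
$2AK$-sparse, because any $x$ consecutive columns contain at least
$x/K^2-2$ whole intervals. All later problems are then $O(K)$-sparse,
so Lemma~\ref{lem:band} applies to every modification that we make.

A second $2AK$-modification slides the terminals to the left, each by
at most $AK$ columns, so that every interval ends with $AK$ empty
columns.

\textbf{Step 2.} We define the slots and strands. Number the columns
so that all terminals lie in positive columns. Mark the positions of
the terminals of $\M$, and call a column \emph{active} if it has a
marked position. After the last terminal skip $AK$ columns, and then
mark between $1$ and $K^2$ further top positions, so that the number
of active columns is a multiple of $K^2$.

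Starting from column $1$, form consecutive intervals that each contain
$K$ active columns and end with one. These are the slots, and a dyadic
interval of $K$ slots is a \emph{section}. Every section contains $AK$
empty inactive columns. Indeed, the last section contains the skipped
columns, and the active columns of any other section meet at least two
intervals of the partition. Choose $AK$ such columns in each section
and call them \emph{spare}. We ignore them until Step~4.

For each net of $\M$, each slot and each side, merge the terminals of
the net there into one. The vacated positions stay marked. This is a
$2K$-modification, and the resulting problem $P_1$ has density
$d+O(K)$. Each net of $\M$ now gives a strand, running from the slot
of its first terminal to that of its last, with its terminals as
marks. Each vacant marked position gives a strand with one slot and
one mark. This family is $2K$-bounded and has between $K$ and $2K$
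marks in each slot. Apply Theorem~\ref{thm:lanes} to it.

\textbf{Step 3.} We align the two sides. Sort the nets outside $\M$
into four classes according to the sides of their left and right
terminals, breaking ties arbitrarily. Color each class with $H$ colors
by Lemma~\ref{lem:konig}. The color of a net is its lane, and also the
label of its two terminals. On each side, label the unmarked vacant
positions in the positive columns cyclically by $1,\dots,H$.

All positions in the positive non-spare columns now have labels. Let
$D_y(x)$ be the number of top positions with label $y$ up to column
$x$, minus the number of such bottom positions. The marks, each of the
four classes, and the unmarked vacant positions all share their
contributions equally among the labels, up to $O(1)$. For the marks
this follows from parts (i), (iii) and (iv) of
Theorem~\ref{thm:lanes}. Since $\sum_yD_y(x)=0$, we obtain
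\begin{equation}\label{eqn:aligned}
|D_y(x)|\leq C_3,
\end{equation}
where the absolute constant $C_3$ does not depend on $A$.

For all $k$ and $y$, move the $k$th bottom position with label $y$,
with its terminal if it has one, to the column of the $k$th top
position with label $y$. By \eqref{eqn:aligned}, at most $C_3$
terminals of each label cross any cut, and hence at most $2C_3$ of
each lane. So this is an $O(K)$-modification. Extend the last slot, if
necessary, to contain the last terminal. Each lane now has at most
$6R+4C_3$ terminals of $\M$ in each slot. Put $a=12R+4\lceil C_3\rceil$.

Call a top terminal \emph{exceptional} if its lane exceeds its label,
and a bottom terminal exceptional if its label exceeds its lane. By
Theorem~\ref{thm:lanes}(iii), exceptional terminals belong to $\M$ and
lie in lane $1$ or lane $H$, so each slot has at most $2a$ of them. If
a column has two terminals and neither is exceptional, then
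\begin{equation}\label{eqn:order}
\text{lane of the top terminal}\;\leq\;
\text{lane of the bottom terminal}.
\end{equation}

\textbf{Step 4.} We put the spare columns to use. Set $A=4a+1$. By
Theorem~\ref{thm:lanes}(ii), the spare columns of each section can be
relocated within it so that slot $i$ ends with at least $c_i+4a$ of
them. No terminal moves by more than $AK$ columns, so this is a
$2AK$-modification. Assign the first $c_i$ of these columns to the
classes of breaks after slot $i$. Move the exceptional terminals of
the slot to distinct columns among the next $2a$, which is one more
modification. The last $2a$ columns stay empty. Call the resulting
problem $P_2$.

\textbf{Step 5.} We route $P_2$ by stacking $H$ channels, one for each
lane, with lane $1$ uppermost. Each terminal runs vertically from its
side to the near boundary of its lane. For each break, a vertical
\emph{link} in the assigned column joins the facing boundaries of the
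lanes of the two pieces. By \eqref{eqn:order} and
Theorem~\ref{thm:lanes}(ii), these vertical wires are disjoint, and no
wire passes through a lane in a column where another wire ends at that
lane.

In lane $y$, delete the columns in which a wire passes through. They
can be restored afterwards as trivial columns. What remains is a
problem $Q_y$. Its nets are the nets outside $\M$ in lane $y$, and the
pieces of nets of $\M$ in lane $y$, with the ends of their links as
additional terminals. Routings of all the $Q_y$ together connect every
net of $P_2$.

To bound the density of $Q_y$, take a cut inside slot $i$ or at its
right end. Suppose that the corresponding cut of $P_1$ is crossed by
$d'$ nets of $\M$ and $d''$ other nets, so that $d'+d''\leq d+O(K)$.
By Step~3, at most $d''/H+O(1)$ nets of $Q_y$ from outside $\M$ cross
the cut. A piece that crosses it contains slot $i$, or begins in slot
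$i+1$, or has a terminal that was moved across an end of slot $i$ in
Step~3. There are $O(1)$ pieces of the last two kinds. The whole
family of strands has load at most $d'+2K$ in slot $i$, so by
Theorem~\ref{thm:lanes}(i) there are at most $d'/H+O(1)$ pieces of the
first kind. Thus $Q_y$ has density at most $d/H+O(1)$.

In each slot the pieces in lane $y$ have at most $6R$ ends of links,
and hence at most $a$ terminals in all. So Lemma~\ref{lem:lane} routes
$Q_y$ in $d/H+O(1)$ tracks, and does so in the Manhattan model if $\M$
contains all the nets. Summing over the lanes, we route $P_2$ in
$d+O(K)$ tracks. Lemma~\ref{lem:band} now gives the same bound for
$P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For the knock-knee bound, let $\M$ be the set of nets with at least
three terminals. Let $K$ be the least power of two with $K^2\geq96d$
and $K\geq48A$. Consider an interval $I$ containing $m$ terminals of
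$\M$, where $K^2/4\leq m\leq K^2/2$. At most $2d$ nets cross an end of
$I$. Of the nets that lie entirely in $I$, at most $m/3$ belong to
$\M$ and at most $(2|I|-m)/2$ do not. Hence $I$ has deficiency at
least
$$\frac m6-2d\;\geq\;\frac{K^2}{24}-\frac{K^2}{48}\;\geq\;AK.$$
Starting to the left of all terminals, form such intervals one after
another until fewer than $K^2/4$ terminals of $\M$ remain. Let the
next interval contain all remaining terminals, followed by $AK$ empty
columns. Divide the rest of $\Zz$ into intervals of $AK$ empty
columns. Proposition~\ref{prop:general} gives
$\wk(P)\leq d+O(\sqrt d)$.

For the Manhattan bound, we may delete the trivial columns, which
changes neither $d$ nor $f$. Put $k=f+1$. Every interval of $2k^2$
columns then has deficiency greater than $k$. Let $K$ be the least
power of two with $K\geq16Ak$, and partition $\Zz$ into intervals of
length $K^2/4$. By superadditivity, each has deficiency at least
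$$k\Big\lfloor\frac{K^2}{8k^2}\Big\rfloor
  \;\geq\;\frac{K^2}{16k}\;\geq\;AK.$$
Proposition~\ref{prop:general}, with $\M$ the set of all nets, gives
$\wm(P)\leq d+O(f+1)$.
\end{proof}

Both error terms have the right order. For the knock-knee model this is
Theorem~\ref{thm:lower}. The problems in that theorem have only $d$
nets, so their flux satisfies $f\leq\sqrt d$, and they need at least
$d+c\sqrt d\geq d+cf$ tracks in the Manhattan model.

The upper bounds are also constructive. Apart from the choice of signs
in Proposition~\ref{prop:halving}, each new step is explicit or
solves a bipartite matching problem. The signs can be found with
polynomially many arithmetic operations, at the price of a larger
absolute constant \cite{AS26,GFL26b}. We have not tried to optimize
the constants, which are far too large for practical routing.

\appendix
\section{Facts about rounding and balancing}

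The following facts are known or routine. We include proofs so that
they can be checked in the forms used above.

\subsection{Coloring intervals evenly}

\begin{lemma}\label{lem:konig}
A finite family of intervals can be colored with $m$ colors so that,
for every $x$, the number of left endpoints of each color up to $x$ is
within $1$ of the average over the colors, and likewise for right
endpoints. In particular, the number of intervals of each color that
contain a given point is within $2$ of the average.
\end{lemma}

\begin{proof}
List the left endpoints in order and divide them into consecutive
groups of $m$, the last possibly smaller. Do the same for the right
endpoints. The intervals are the edges of a bipartite multigraph on
these groups, with maximum degree at most $m$. By K\"onig's theorem it
has a proper edge coloring with $m$ colors, and each full group then
sees every color exactly once.
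\end{proof}

\subsection{Dividing weighted intervals}

\begin{lemma}\label{lem:break}
Suppose that each of finitely many intervals of integers has a weight
in $[0,1]$ at each of its points, and that the total weight at any
integer is at most $W$. Then the intervals can be divided into pieces
of total weight less than $4$, with at most $\lceil W\rceil$ divisions
after each integer.
\end{lemma}

\begin{proof}
Partition each interval greedily into consecutive groups with weight
in $[1,2)$ and a remainder of weight less than $1$. Let each group
spread one unit over its points in proportion to their weights. Each
integer receives at most $W$. By the integrality of bipartite flows,
we can choose one point from each group so that no integer is chosen
more than $\lceil W\rceil$ times. Divide each interval after its
chosen points. Every piece lies within two consecutive parts of the
partition.
\end{proof}

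\subsection{Bounded flows on a square}

\begin{lemma}\label{lem:flow}
Let $H$ be a power of two and $\delta>0$. Let $g$ be a function on
$\{1,\dots,H\}^2$ with sum zero, whose sum on every dyadic square of
side $h$ is at most $Bh^{1-\delta}$ in absolute value. Then $g$ is the
net outflow of a flow along the grid edges that is bounded by
$8B/(1-2^{-\delta})$.
\end{lemma}

\begin{proof}
On a square of side $\ell$, a function with sum zero and absolute
value at most $b$ is the net outflow of a flow bounded by $2\ell b$:
first average along the rows, and then along the columns. Let $g_h$ be
obtained by averaging $g$ over the dyadic squares of side $h$. Then
$g$ is the sum of $g_h-g_{2h}$ over $h=1,2,4,\dots,H/2$. Each term has
sum zero on every dyadic square of side $2h$ and is bounded by
$2Bh^{-1-\delta}$, so it comes from a flow bounded by $8Bh^{-\delta}$.
Add these flows.
\end{proof}

\subsection{Balancing vectors}

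\begin{theorem}[Guo, Fang, Lu \cite{GFL26}]\label{thm:komlos}
For any $v_1,\dots,v_k\in\Rr^m$ of Euclidean norm at most $1$, there
are signs $\varepsilon_i\in\{-1,1\}$ with
$\|\sum_i\varepsilon_iv_i\|_\infty\leq36$.
\end{theorem}

The constant in \cite{GFL26} is smaller. The value $36$ and the
argument below are due to Karingula and Lovett \cite{KL26}.

\begin{proof}
Let $\rho$ be a probability density with bounded support on
$\Rr^m\times\{0,1\}^r$, where $r\geq0$. Let $\mu$ be its mean and
$\mathcal C$ the convex hull of $\{\rho>0\}$. For $v\in\Rr^m$ put
$\Delta(\rho,v)=\frac12\int|\rho(x+v)-\rho(x)|\,dx$. We claim that if
$\Delta(\rho,v_i)\leq1/3$ for all $i$, then
$\mu+\frac16\sum_i\varepsilon_iv_i\in\mathcal C$ for some signs.

This holds for $k=0$, and we use induction on $k$ for all $r$ at once.
Put $u=v_k/2$, and define
$$\rho'(x,0)=\tfrac12\max\{\rho(x+u),\rho(x-u)\},\qquad
  \rho'(x,1)=\tfrac12\min\{\rho(x+u),\rho(x-u)\}.$$
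This density has mean $(\mu,\beta)$, where
$\beta=(1-\Delta(\rho,v_k))/2\geq1/3$. Sorting a pair of numbers is an
$\ell_1$-contraction, so $\Delta(\rho',v)\leq\Delta(\rho,v)$. By
induction there is a point $z=\mu+\frac16\sum_{i<k}\varepsilon_iv_i$
such that $(z,\beta)$ is a convex combination of points where
$\rho'>0$. For such a point $(x,0)$, at least one of $x\pm u$ lies in
$\mathcal C$. For such a point $(x,1)$, both do. So there is a number
$t_0$ with $|t_0|\leq1-\beta$ such that $z+tu\in\mathcal C$ whenever
$|t-t_0|\leq\beta$. One of $t=\pm1/3$ qualifies, which proves the
claim.

Now take $r=0$ and $\rho=\phi^2$, where
$\phi(x)=\prod_j\big(\max\{6-|x_j|,0\}/12\big)$. Then $\|\phi\|_2=1$,
and the partial derivatives of $\phi$ are orthogonal in $L^2$, each
with norm $1/\sqrt{12}$. By the Cauchy--Schwarz inequality,
$$\Delta(\rho,v_i)\leq\|\phi(\cdot+v_i)-\phi\|_2
  \leq\|v_i\|_2/\sqrt{12}<1/3.$$
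Since $\mu=0$ and $\mathcal C\subseteq[-6,6]^m$, the theorem follows.
\end{proof}

\end{document}
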